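\documentclass[aps,pre,amssymb,amsmath]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The detection threshold of the J-transform for damped bursts in correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, when a damped oscillator in noise produces an eigenvalue of the J-Matrix, and how accurate that eigenvalue is. For $2n$ data, a signal pole $\lambda$ and matched filtering signal to noise ratio SNR, both are governed by
$\gamma=\mathrm{SNR}/\sqrt{n(1-|\lambda|^2)}$.
We prove matching upper and lower bounds showing that the nearest eigenvalue lies about $1/(1+\gamma)$ line widths from $\lambda$. Below the threshold, the spectrum inside the unit circle is locally that of the noise alone.

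The result holds for several oscillators of arbitrary relative strength in complex Gaussian ARMA noise, with constants independent of the height of the noise lines. It yields a coincidence test with vanishing error probabilities and a rule for choosing the block length.
\end{abstract}

\maketitle

\section{Introduction}

A burst search must find a short damped oscillation in a long stretch of correlated noise. Bessis and Perotti \cite{gw,jpa} proposed to do this with the eigenvalues of a tridiagonal J-Matrix, which are the poles of the $[n-1/n]$ Pad\'e approximant to the Z-transform of the data. In their picture each oscillator gives a bound state inside the unit circle, while the noise stays on the circle. They supported this by simulations, later extended in \cite{prvb}. They left open how the error of a reconstructed pole depends on the noise level, the damping and the order $n$, and suggested in \cite{jpa} that for very long series the noise level ceases to matter.

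Much of the theory concerns pure noise \cite{bar05,dv}. With a signal present, there are small noise expansions at fixed order \cite{gp}, an approximate formula for the mean density of poles \cite{bar12}, and a localization of the eigenvalues that is conditional on a conjecture about the noise pencil \cite{paw}. Error bounds for the matrix pencil method and ESPRIT \cite{hs,ab,delz} concern estimators that first discard the noise singular values. Ref.~\cite{sst} gives sufficient conditions for certifying eigenvalues of a pencil of overestimated order.

The J-Matrix discards nothing, so its analysis requires the inverse of a square random Hankel matrix. To our knowledge no threshold was known for it at large order. We obtain one, necessary as well as sufficient up to logarithmic factors, and with it the dependence asked for in \cite{gw}.

We first state the results. We then find the size of the Christoffel--Darboux kernel of the noise, which is the main step, and use it to locate the bound states. We end with an application to burst searches.

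\section{The J-Matrix of a noisy burst}

The data are
\begin{equation}
s_k=\sum_{j=1}^p c_j\lambda_j^k+\varepsilon_k,\qquad 0\le k<2n,\qquad |\lambda_j|<1 .
\end{equation}
The noise is stationary, centered and circular complex Gaussian, with spectral density $|\varphi(e^{\ii\theta})|^2$, where
\begin{equation}
\varphi(x)=\prod_{i=1}^q(x-a_i)^{e_i},\qquad e_i=\pm1,\qquad |a_i|<1. \label{phi}
\end{equation}
Up to a scale, which we absorb in the $c_j$, this is any positive rational spectral density. We write
\[
\varphi^*(x)=\prod_i(1-\bar a_ix)^{e_i},\qquad d(z)=1-|z|^2,\qquad b_a(z)=\frac{z-a}{1-\bar az}.
\]
The pseudo-hyperbolic distance $|b_\lambda(z)|$ measures $z-\lambda$ in units of the line width $d(\lambda)$.

Almost surely, the eigenvalues of the $n\times n$ J-Matrix $J_n$ are the zeros of \cite{pw}
\begin{equation}
\chi(z)=\det[s_{i+k+1}-zs_{i+k}]_{0\le i,k<n}.
\end{equation}

\subsection{The spectrum inside the unit circle}

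Let $\Sigma$ be the covariance matrix of the noise and $v_j=(\lambda_j^k)_{k<2n}$. Put
\begin{equation}
\mathrm{SNR}_j^2=|c_j|^2\,v_j^\dagger\Sigma^{-1}v_j,\qquad
\gamma_j=\frac{\mathrm{SNR}_j}{\sqrt{n\,d(\lambda_j)}},\qquad
\mathrm{err}_j=\min\Big\{1,\min_{\chi(z)=0}|b_{\lambda_j}(z)|\Big\}.
\end{equation}
For weak damping, $n\,d(\lambda_j)$ is the number of decay times in the record.

Fix $p$, $q$ and $0<\delta\le1$. All other parameters may vary with $n$, subject to
\begin{equation}
n\,d(\lambda_j)\ge\log^8n,\qquad n\,d(a_i)\ge\log^8n,\qquad |b_{\lambda_i}(\lambda_j)|\ge\delta\quad(i\ne j). \label{hyp}
\end{equation}

\begin{theorem}\label{t1}
There are $C$ and $n_0$, depending only on $p,q,\delta$, such that for $n\ge n_0$, $1\le t\le n$ and every $j$,
\begin{equation}
\PP\left(\frac{(\log n)^{-t}}{1+\gamma_j}\le \mathrm{err}_j\le\frac{(\log n)^{t}}{1+\gamma_j}\right)\ge1-\frac Ct .
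\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $\gamma=\max_j\gamma_j$ satisfy $\log(1/\gamma)/\log\log n\to\infty$, and let $\mu=\mu(n)$ satisfy $n\,d(\mu)\ge\log^8n$. Compare $J_n$ with the J-Matrix of the same noise without the signal. With probability tending to one, there is a one-to-one pairing between eigenvalues of the two matrices that includes all those with $|b_\mu(z)|\le1/25$ and changes $b_\mu(z)$ by $o(1)$.
\end{theorem}

For fixed poles the threshold is therefore $\mathrm{SNR}=n^{1/2+o(1)}$. Any fixed signal, however strong, falls under Theorem \ref{t2} as $n\to\infty$.

\section{Hankel determinants on the roots of unity}

Let $N$ be the power of two with $4n\le N<8n$. Put $x_j=e^{2\pi\ii j/N}$ and $\ell=\log\log N$. Throughout, $n$ is large. Given complex weights $w_j$ and an order $m\le N$, define
\[
\langle f\rangle=\frac1N\sum_jw_jf(x_j),\qquad H=[\langle x^{i+k}\rangle]_{i,k<m},\qquad D_m(w)=\det H,\qquad K(z,y)=\sum_{i,k<m}z^i(H^{-1})_{ik}\,y^k .
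\]
The kernel $K$ reproduces the space $P_m$ of polynomials of degree less than $m$. The weights $w_jf(x_j)$ are denoted by $wf$.

A \emph{system} is a pair $(w,m)$ with $w_j=\psi(x_j)\xi_j$, where $\psi$ has the form (\ref{phi}) with a bounded number of factors, and one of the following holds:

1) the $\xi_j$ are independent standard complex Gaussians and $m=n+O(1)$ (a direct system);

2) the $1/\xi_j$ are such Gaussians and $m=N-n+O(1)$ (a dual system).

All points of the open disc used below, including the zeros and poles of $\psi$, satisfy $d\ge c/N$. The positive constants $c,C$ depend only on these bounds and on $p,q,\delta$.

\subsection{Identities}

With $\Delta$ the Vandermonde product, Heine's formula and the two-point form of Christoffel's formula \cite{bds} read
\begin{align}
D_m(w)&=N^{-m}\sum_{|S|=m}\Delta(x_S)^2\prod_{j\in S}w_j, \label{heine}\\
\det[K(z_i,y_k)]_{i,k\le L}&=\Delta(z)\Delta(y)\,\frac{D_{m-L}\big(w\prod_i(x-z_i)(x-y_i)\big)}{D_m(w)}. \label{block}
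\end{align}
They are rational identities, hence valid for complex weights. By (\ref{heine}), each determinant we divide by is almost surely nonzero.

From $\prod_{l\ne j}(x_j-x_l)=N/x_j$ we get $\Delta(x_S)^2=\pm N^{2m-N}\Delta(x_{S^c})^2\prod_{l\notin S}x_l^2$, with a sign independent of $S$. Hence
\begin{equation}
|D_m(w)|=|D_{N-m}(x^2/w)|\prod_j|w_j| . \label{dual}
\end{equation}
Let $\check K$ be the kernel of $\big(x^2/(w(x-z)^2),\,N-m+1\big)$, which is a system of the opposite kind. Then (\ref{dual}), and (\ref{block}) with $L=1$, give
\begin{equation}
|K(z,z)\,\check K(z,z)|=|1-z^N|^2. \label{dualK}
\end{equation}

We also need formulas of Uvarov type. For $a,b$ in the disc,
\begin{equation}
U(a,b):=\frac{D_m\big(w\frac{x-a}{x-b}\big)}{D_m(w)}=1+(b-a)\Big\langle\frac{K(a,x)}{x-b}\Big\rangle . \label{U}
\end{equation}
Indeed, the map $f\mapsto g=f+(b-a)\frac{f-f(b)}{x-b}$ is unipotent on $P_m$, and $\frac{x-a}{x-b}f=g+\frac{(b-a)g(a)}{x-b}$. So (\ref{U}) is the determinant formula for a rank one perturbation.

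By (\ref{U}), $U(x,b)/(x-b)$ is the unique element of $1/(x-b)+P_m$ orthogonal to $P_m$. Thus $(x-z_0)K(x,z_0)$ and $U(x,z_0)$ form a basis of the polynomials in $P_{m+1}$ orthogonal to $P_{m-1}$. In this basis the Christoffel--Darboux formula is
\begin{equation}
(z-y)K(z,y)=(z-z_0)K(z,z_0)\,U(y,z_0)-(y-z_0)K(y,z_0)\,U(z,z_0), \label{cd}
\end{equation}
the normalization being fixed by $y=z_0$.

Let a prime refer to $(w\frac{x-a}{x-b},m)$, and put $\Theta(z)=\frac{(a-b)U(z,b)}{(z-b)U(a,b)}$. Then
\[
\frac{z-a}{z-b}K'(z,y)=K(z,y)-\Theta(z)K(a,y),\qquad
\frac{z-a}{z-b}\,\frac{U'(z,y)}{z-y}=\frac{y-a}{y-b}\left[\frac{U(z,y)}{z-y}-\Theta(z)\frac{U(a,y)}{a-y}\right].
\]
To verify these, note that the right sides vanish at $z=a$, and have the poles, the degree and the pairing with $P_m$ that characterize the left sides.

Let a double prime refer to $(w(x-z)^2,m-1)$, so that $U''(a,b)=U(a,b)K'(z,z)/K(z,z)$ by (\ref{block}). Define
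\[
\kappa_w(y)=\partial_aU(a,y)\big|_{a=y},
\]
which is holomorphic in the disc. Differentiating $U'$ and $U''$ gives
\begin{align}
\kappa_{w'}(y)-\kappa_w(y)&=\frac{a-b}{(a-y)(y-b)}\left[1-\frac{U(a,y)U(y,b)}{U(a,b)}\right], \label{k1}\\
\kappa_{w''}(y)-\kappa_w(y)&=\frac1{z-y}\left[1-\frac{U(z,y)K(y,z)}{K(z,z)}\right]. \label{k2}
\end{align}

\subsection{Polynomial bounds and convexity}

Call a random variable $X$ \emph{tame} if $\E|X|^c\le N^C$. Tameness is preserved by products of boundedly many factors, and by sums and maxima of polynomially many uniformly tame terms. The next proof uses the rank one fractional moment bound familiar from \cite{am}.

\begin{lemma}\label{tame}
For the weights of a system and any $1\le m\le N$, $\|H^{-1}\|$ is tame.
\end{lemma}

\begin{proof}
Let $Q\not\equiv0$ be a polynomial that is affine in each $w_j$. Then $w_j\partial_jQ/Q$ is either zero or $w_j/(w_j-u)$, with $u$ independent of $w_j$. The phase of $w_j$ is uniform, so $\E|w_j\partial_jQ/Q|^{1/2}\le C$.

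Apply this to $D=D_m(w)$ and to $\partial_jD$. We have $K(x_j,x_j)/N=\partial_jD/D$ and, for $i\ne j$,
\[
\frac{K(x_i,x_j)^2}{N^2}=\frac{\partial_iD}{D}\,\frac{\partial_jD}{D}-\frac{\partial_i\partial_jD}{\partial_jD}\,\frac{\partial_jD}{D}.
\]
Since $w_j^{\pm1}$ are tame, so is each $K(x_i,x_j)$. The entries of $H^{-1}$ are the discrete Fourier coefficients of these values.
\end{proof}

It follows that $K$ and $U$ are tame, uniformly in their arguments. By (\ref{dualK}), $1/K(z,z)$ is tame too.

The function $\Phi(u)=\E\log|D_m(e^u\xi)|$, $u\in\mathbb C^N$, is plurisubharmonic and independent of $\operatorname{Im}u$. It is therefore convex (it is an averaged Ronkin function). It is also invariant under cyclic shifts of $u$. With $G(m)=\E\log|D_m(\xi)|$, averaging over these shifts gives
\begin{equation}
\E\log|D_m(\xi f)|\ge G(m)+\frac mN\sum_j\log|f(x_j)|. \label{conv}
\end{equation}

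\subsection{Matrices of small numerical rank}

Fix a large constant $B$. For a square matrix $A$, let $\LL(A)$ be the sum of the logarithms of its singular values, each clipped to $[-B\log N,B\log N]$. By interlacing, a perturbation of rank $r$ changes $\LL$ by at most $2Br\log N$. A perturbation of norm $\eta$ changes it by at most $\eta N^B\dim A$.

Call a random matrix \emph{thin} if, for each fixed $B'$ and outside an event of probability $N^{-20}$, it is within $N^{-B'}$ of a matrix of rank $O(\log^2N)$. Multiplication by a matrix of tame norm preserves thinness. If $\dim A\le N^2$ and $A-\tilde A$ is a sum of $r\le N$ thin matrices, then
\begin{equation}
\big(\E|\LL(A)-\LL(\tilde A)|^2\big)^{1/2}\le Cr\log^3N. \label{thin}
\end{equation}

Our thin matrices come from the usual multipole expansion. Let points $z_i$ lie on an arc or segment of bounded length. Suppose that every $|z_i-y_k|$ is at least $c$ times the larger of $N^{-2}$ and the distance from $z_i$ to the nearer end of the arc. We then call the $y_k$ \emph{exterior} to the arc.

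In this case $[1/(z_i-y_k)]$ is thin. Cut the arc into $O(\log N)$ pieces, shrinking geometrically towards its ends, and on each piece keep $O(\log N)$ terms of a geometric series of ratio at most $1/2$. By (\ref{cd}) with $z_0=0$ and Lemma \ref{tame}, $[K(z_i,y_k)]$ is then thin as well, for points in the closed disc.

\section{All-pass invariance}

An all-pass filter does not change the law of the noise: since $|b_a|=1$ on the circle, $wb_a$ has the law of $w$. This symmetry improves a polynomial bound on $\kappa_w$ to a logarithmic one.

\begin{lemma}\label{flow}
For every system, $\E|d(z)\kappa_w(z)|^{1/2}\le C\log N$.
\end{lemma}

\begin{proof}
Let $h=(1-|z|)/20$ and
\[
F(a,\beta)=D_m\Big(w\frac{x-a}{1-\beta x}\Big)\Big/D_m(w),\qquad |a|,|\beta|\le1-10h .
\]
In the numerator, replace the row functions $(x-a)x^i$ by $x^{i+1}-a^{i+1}$. Replace the column functions $x^k/(1-\beta x)$ by $1,\dots,x^{m-2},x^{m-1}/(1-\beta x)$. Both changes have determinant one. Up to the order of the rows, the new matrix is $H$ plus a matrix of tame norm and rank at most three. So $\sup|F|$ is tame.

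By all-pass invariance, $\E\log|F(a,\bar a)|=0$. For the same reason, $(\partial_1F/F)(a,\bar a)=\kappa_{wb_a}(a)$ has the law of $\kappa_w(a)$, where $\partial_1$ acts on the first argument.

Fix a real $v$ with $|v|\le h$. The function $f(u)=F(z+u+\ii v,\bar z+u-\ii v)$ is holomorphic for $|u|\le8h$. The quantity $T=2+\log(\sup|f|/|f(0)|)$ has $\E T\le C\log N$. By Jensen's formula, $f$ has $O(T)$ zeros $u_k$ in $|u|\le4h$. By Landau's lemma \cite{tit},
\[
\frac{f'(u)}{f(u)}=\sum_k\frac1{u-u_k}+O(T/h),\qquad |u|\le2h .
\]
Hence $\int_{-h}^h|f'/f|^{1/2}du\le CTh^{1/2}$. The same holds with the roles of $u$ and $v$ exchanged.

Since $2\partial_1=\partial_u-\ii\partial_v$, the mean of $\E|\kappa_w(z+u+\ii v)|^{1/2}$ over the real square $|u|,|v|\le h$ is at most $Ch^{-1/2}\log N$. The lemma follows because $|\kappa_w|^{1/2}$ is subharmonic.
\end{proof}

\begin{lemma}\label{second}
Put $\Omega(z)=|1-\bar z_0z|^2/(d(z)d(z_0))$ and
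\[
\Lambda(z)=\max\left\{1,\ |U(z,z_0)U(z_0,z)|,\ \frac{|(z-z_0)K(z,z_0)U(z_0,z)|}{d(z_0)|K(z_0,z_0)|}\right\}.
\]
For every system, $\E\log\Lambda(z)\le C(\ell+\log\Omega(z))$.
\end{lemma}

\begin{proof}
Each of $|z-z_0|$, $d(z)$ and $d(z_0)$ is at most $4\Omega(z)\min\{d(z),d(z_0)\}$. By Lemma \ref{flow} and Jensen's inequality, $\E\log(1+|d(y)\kappa(y)|)\le C\ell$ for every system. Identity (\ref{k2}) now bounds the third entry.

For the second entry, let $a$ be whichever of $z_0\pm d(z_0)/8$ is farther from $z$. Then $|a-z|$ and $|a-z_0|$ are at least $d(z_0)/8$. Write
\[
U(z,z_0)U(z_0,z)=\frac{U(a,z)U(z,z_0)}{U(a,z_0)}\cdot\frac{U(a,z_0)U(z_0,z)}{U(a,z)},
\]
and bound each factor by (\ref{k1}).
\end{proof}

\section{The size of the noise kernel}

We now show that $|K(z,z)|$ is about $1/|d(z)\psi^*(z)|$. The determinant of a block of values of $K$ cannot be small, because its logarithm averages over many independent frequency bands. Lemma \ref{second} shows that it would be small if the single value $K(z,z)$ were. Duality then supplies the opposite inequality.

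\subsection{The mean determinant}

\begin{lemma}\label{mean}
For Gaussian $\xi$ and $m,m'\in[N/10,N/3]$,
\[
|G(m)-G(m')|\le C(|m-m'|+\log^3N).
\]
For Gaussian $1/\xi$, the same holds when $N-m$ and $N-m'$ lie in this range.
\end{lemma}

\begin{proof}
The second statement follows from the first by (\ref{dual}). For the first, we pass from Hankel to Loewner form \cite{fie}.

The variables $\sqrt N\langle x^k\rangle$, $k\le2m-2$, are independent standard Gaussians. They therefore have the law of $(2m)^{-1/2}\sum_{j<2m}g_jy_j^{k+1}$, with $y_j=e^{\pi\ii j/m}$ and independent standard Gaussians $g_j$. For the rows and the columns use the orthonormal bases
\[
\frac{x^m-1}{\sqrt m\,(x-y_j)}\quad(j\text{ even}),\qquad \frac{x^m+1}{\sqrt m\,(x-y_l)}\quad(l\text{ odd}).
\]
Only the nodes $y_j$ and $y_l$ contribute to the entry $(j,l)$. Up to phases of rows and columns, $H$ becomes $\sqrt{2m/N}\,R_m$, where
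\[
R_m=\left[\frac{g_j-g_l}{2m\sin(\pi(j-l)/2m)}\right]_{j\text{ even},\ l\text{ odd}}.
\]
Thus $G(m)=\frac m2\log\frac{2m}N+\E\log|\det R_m|$. The first term is Lipschitz in $m$ in our range.

The matrix $[1/(m\sin(\pi(j-l)/2m))]$ is unitary, since up to phases it relates the two bases. Hadamard's inequality therefore gives $\E\log|\det R_m|\le Cm$. Averaging over a common phase of the $g_l$ with $l$ odd shows that replacing them by zero can only lower the mean. This gives $\E\log|\det R_m|\ge-Cm$. By Lemma \ref{tame}, for $B$ large, $\E\log|\det R_m|=\E\LL(R_m)+O(1)$.

Let $T_m=[(g_j-g_l)/(\pi(j-l))]$, with the same indices, and $\beta(m)=\E\LL(T_m)$. The function
\[
\frac\pi{\sin\pi u}-\frac1u+\frac1{u-1}+\frac1{u+1}
\]
is analytic for $|u|<2$. At $u=(j-l)/2m$, its Taylor polynomial of degree $O(\log N)$ gives a matrix of rank $O(\log N)$. The terms $1/(u\pm1)$ give Cauchy matrices with exterior points. So $R_m-T_m$ is thin, and (\ref{thin}) gives
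\[
\E\log|\det R_m|=\beta(m)+O(\log^3N),\qquad \beta(m)=O(m).
\]

The two off-diagonal blocks of $T_{k+k'}$ are also thin. Hence $\beta(k+k')=\beta(k)+\beta(k')+O(\log^3N)$ whenever $k+k'\le N^2$. Evaluating $\beta(mm')$ in two ways gives $\beta(m)/m-\beta(m')/m'=O(N^{-1}\log^3N)$, and the lemma follows.
\end{proof}

\subsection{Blocks on short arcs}

Let $M$ and $L$ be powers of two with $\log^6N\le M<2\log^6N$ and $4M\le L\le N/100$. For a real $\alpha$ put
\[
r=1-1/L,\qquad z_i=re^{\ii(\alpha+2\pi i/L)},\qquad y_i=z_ie^{\ii\pi/L},\qquad 1\le i\le L.
\]

\begin{lemma}\label{arc}
Consider a system whose $\psi$ has no zero or pole on $|z|=r$, and let $A_\alpha=[\psi(z_i)K(z_i,y_k)/L]_{i,k\le M}$. Then the negative part of $\LL(A_\alpha)$ has mean at most $CM$.
\end{lemma}

\begin{proof}
1) We reduce to $\psi=1$. If $f$ is a polynomial of degree $k$, then $f(z)K_{wf,m-k}(z,y)$ is the inverse of the bilinear form of $w$ restricted to $fP_{m-k}\times P_{m-k}$. By the Schur complement formula, it differs from $K_{w,m}(z,y)$ by a kernel of rank at most $k$.

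Apply this to the denominator and to the numerator of $\psi$. It shows that $\psi(z)K(z,y)$ differs by bounded rank from the kernel of a system $(\xi,m+O(1))$. This changes $\LL$ by $O(\log N)$. From now on $\psi=1$.

2) Let $A$ be the full $L\times L$ matrix $[K(z_i,y_k)/L]$. By (\ref{block}),
\[
|\det A|=r^{L(L-1)}\,\frac{|D_{m-L}(\xi\,(x^{2L}-z_1^{2L}))|}{|D_m(\xi)|}.
\]
Here $\sum_j\log|x_j^{2L}-z_1^{2L}|=2L\log|1-z_1^N|\ge-CL$. So (\ref{conv}) and Lemma \ref{mean} give $\E\log|\det A|\ge-CL$. Since $\|A\|$ is tame, also $\E\LL(A)\ge-CL$.

3) Split the indices into $L/M$ consecutive blocks. The rows of one block and the columns outside it form a thin matrix. The values of $\LL$ on the diagonal blocks have the same law, because rotation by $2\pi M/L$ permutes the $x_j$. Hence (\ref{thin}) gives $\E\LL(A_\alpha)\ge-CM$.

4) Divide the nodes $x_j$ into $M+1$ groups: those in the sector of angle $2\pi/L$ centered on $z_i$, for each $i\le M$, and all the others. Resample the weights of one group $\mathcal G$, and mark the new objects with a tilde. The resolvent identity reads
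\[
K(z,y)-\tilde K(z,y)=\frac1N\sum_{x_j\in\mathcal G}K(z,x_j)(\tilde w_j-w_j)\tilde K(x_j,y).
\]
After removing at most one of $z_1,\dots,z_M$, the rest lie on at most two arcs to which $\mathcal G$ is exterior. So $A_\alpha-\tilde A_\alpha$ is thin.

The Efron--Stein inequality bounds a variance by half the sum of the mean square changes under such resamplings. With (\ref{thin}) it gives
\[
\operatorname{Var}\LL(A_\alpha)\le CM\log^6N\le CM^2 .
\]
Together with step 3), this proves the lemma.
\end{proof}

\subsection{A single value of the kernel}

\begin{proposition}\label{key}
For every system and every $z_0$ with $n\,d(z_0)\ge c\log^8n$,
\begin{equation}
\E\,\big|\log|d(z_0)\,\psi^*(z_0)\,K(z_0,z_0)|\big|\le C\ell. \label{keyK}
\end{equation}
If moreover $|b_{z_0}(z)|\le1/2$, then
\begin{equation}
\E\,\big|\log|U(z,z_0)|\big|\le C\ell. \label{keyU}
\end{equation}
\end{proposition}

\begin{proof}
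Write $d=d(z_0)$, $K_0=K(z_0,z_0)$ and $X=\log|d\,\psi^*(z_0)K_0|$. By (\ref{dualK}), the corresponding quantity for $\check K$ is $-X+2\log|1-z_0^N|$. It therefore suffices to bound the mean of the negative part of $X$, for systems of both kinds.

Choose a power of two $L\asymp M\log N/d$ such that $L(1-|a|)\notin[1/4,4]$ for every zero and pole $a$ of $\psi$. This excludes boundedly many values, and $4M\le L\le N/100$ by the assumption on $d$. On $|z|=r$ we then have $3/5\le|b_a(z)|\le1$, so that $|\psi|\asymp|\psi^*|$.

Put $V(z)=\Lambda(z)/|U(z_0,z)|$. Since $L|z_i-y_k|\ge c$, formula (\ref{cd}) gives
\[
|(A_\alpha)_{ik}|\le u_iv_k,\qquad u_i=Cd\,|K_0\,\psi^*(z_i)|\,V(z_i),\qquad v_k=V(y_k).
\]
Let $\tau=\max\{1,N^{-B}/\min u_iv_k\}$. The reciprocals $1/(u_iv_k)$ are tame, so $\E\log\tau\le1$ for $B$ large.

Suppose that exactly $\nu$ singular values of $A_\alpha$ exceed $N^{-B}$. Their product is at most $\binom M\nu$ times the largest minor of order $\nu$. That minor is at most $\nu!$ times the product of the $u_i$ and $v_k$ over its rows and columns. Each remaining factor $N^{-B}$ is at most $\tau u_iv_k$, for an unused row and column. Therefore $\LL(A_\alpha)\le\sum_i\log(u_iv_i)+M\log(M\tau)$, which gives
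\begin{equation}
\log(d|K_0|)\ge\frac{\LL(A_\alpha)}M-C\ell-\log\tau-\frac1M\sum_{i\le M}\log\big(|\psi^*(z_i)|V(z_i)V(y_i)\big). \label{had}
\end{equation}

Average (\ref{had}) over $\alpha$, giving $re^{\ii\alpha}$ the harmonic measure $\omega$ of the disc $|z|<r$ seen from $z_0$. Each $z_i$ and $y_i$ with $i\le M$ is $re^{\ii\alpha}$ rotated by $O(M/L)=O(d/\log N)$. By Harnack's inequality, its distribution has density $1+O(1/\log N)$ with respect to $\omega$. The last term of (\ref{had}) then contains three kinds of contribution.

1) The function $\log|\psi^*|$ is harmonic and is $O(\log N)$. Its average is $\log|\psi^*(z_0)|+O(1)$.

2) The function $g=\log|U(z_0,\cdot)|$ is subharmonic and vanishes at $z_0$, so $\int g\,d\omega\ge0$. Hence $\E\int|g|\,d\omega\le2\,\E\int g^+d\omega\le C\log N$. The average of $-g$ thus has a positive part of mean $O(1)$.

3) We have $\int\log\Omega\,d\omega=\log(d/(1-r^2))\le C\ell$. By Lemma \ref{second}, the average of the nonnegative function $\log\Lambda$ has mean $O(\ell)$.

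With Lemma \ref{arc}, these bounds show that the negative part of $X$ has mean $O(\ell)$. This proves (\ref{keyK}).

For (\ref{keyU}), let a prime refer to $(w\frac{x-z}{x-z_0},m)$ and a circle to $(w/(x-z_0)^2,m+1)$. The definitions and (\ref{block}) give
\[
U(z,z_0)^2=\frac{K^\circ(z,z)}{K^\circ(z_0,z_0)}\cdot\frac1{U'(z,z_0)\,U'(z_0,z)}.
\]
Between $z_0$ and $z$, the quantities $d(z)$ and $|1-\bar az|$ change by bounded factors. So, by (\ref{keyK}), the logarithm of the modulus of the first ratio is $O(\ell)$ in mean absolute value.

The variable $\log|U'(z,z_0)U'(z_0,z)|$ has a positive part of mean $O(\ell)$, by Lemma \ref{second}. Its mean is a second difference of the convex function $\Phi$, and so is nonnegative. Its negative part therefore has mean $O(\ell)$ as well.
\end{proof}

\section{The bound states}

\subsection{Two reductions}

The function $|\varphi|^2$ continues analytically to an annulus of width $c\log^8n/n$ about the unit circle, where it is at most $n^C$. On the circle it is at least $n^{-C}$. For the direct weights $w=\varphi\xi$, the covariance of $(\sqrt N\langle x^k\rangle)_{k<2n}$ differs from $\Sigma$ only by Fourier coefficients of $|\varphi|^2$ of order at least $2n$. These sum to $O(e^{-c\log^8n})$.

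The two Gaussian laws are therefore within $1/n$ in total variation. As $t\le n$, we may take $\varepsilon_k=\sqrt N\langle x^k\rangle$.

Next, $\mathrm{SNR}_j/|c_j|$ is the supremum of $|f(\lambda_j)|/\|f\varphi^*\|_2$ over $f\in P_{2n}$, the norm being taken on the unit circle. Over the whole Hardy space, the supremum is attained at $f=1/((1-\bar\lambda_jx)\varphi^*)$. By (\ref{hyp}), the Taylor tail of this $f$ beyond degree $2n-1$ is $O(e^{-c\log^8n})$. Hence
\begin{equation}
\gamma_j=(1+o(1))\frac{|c_j|}{\sqrt n\,d(\lambda_j)\,|\varphi^*(\lambda_j)|}. \label{gam}
\end{equation}

\subsection{The characteristic polynomial}

Heine's formula, with the $\lambda_j$ as additional nodes, gives $\chi=\sum_{S\subset\{1,\dots,p\}}\chi_S$, where
\[
\chi_S(z)=N^{n/2}\Delta(\lambda_S)^2\prod_{j\in S}\frac{c_j(\lambda_j-z)}{\sqrt N}\;D_{n-|S|}\Big(w\,(x-z)\prod_{j\in S}(x-\lambda_j)^2\Big).
\]
The term $\chi_\emptyset$ is the characteristic polynomial of the noise alone.

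Let $n\,d(\mu)\ge\log^8n$ and $|b_\mu(z)|\le1/2$. Adjoining $j$ to $S$ multiplies the last determinant by a kernel value $K(\lambda_j,\lambda_j)$. By (\ref{keyK}), its size is
\[
\Big(d(\lambda_j)\,|\varphi^*(\lambda_j)|\,|1-\bar z\lambda_j|\prod_{i\in S}|1-\bar\lambda_i\lambda_j|^2\Big)^{-1}.
\]
Also, $\chi_\emptyset(z)/\chi_\emptyset(\mu)$ is the value $U(z,\mu)$ for the system $(w(x-\mu),n)$. Proposition \ref{key}, (\ref{gam}) and the separation of the poles now give
\begin{equation}
|\chi_S(z)|=|\chi_\emptyset(\mu)|\,e^{X_S(z)}\prod_{j\in S}Y_j(z),\qquad Y_j(z)=\gamma_j|b_{\lambda_j}(z)|,\qquad \E|X_S(z)|\le C\ell. \label{terms}
\end{equation}

\begin{lemma}\label{size}
Let $W(z)=|\chi_\emptyset(\mu)|\prod_j\max\{1,Y_j(z)\}$. For each such $z$ and each $t\ge1$,
\[
\E\log^+\frac{|\chi(z)|}{W(z)}\le C\ell,\qquad \PP\big(|\chi(z)|<e^{-Ct\ell}\,W(z)\big)\le\frac Ct .
\]
\end{lemma}

\begin{proof}
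The first bound is immediate from (\ref{terms}). For the second we must exclude cancellation.

One of the $p+1$ intervals $(e^{3kt\ell},e^{3(k+1)t\ell}]$, $0\le k\le p$, contains no $Y_j(z)$. Let $S_0$ be the set of $j$ with $Y_j(z)$ above this interval. With probability at least $1-C/t$, all $|X_S(z)|\le t\ell$. Then every other term with $|S|=|S_0|$ is at most $e^{-t\ell}|\chi_{S_0}(z)|$, and so
\[
\Big|\sum_{|S|=|S_0|}\chi_S(z)\Big|\ge\tfrac12e^{-(3p^2+1)t\ell}\,W(z).
\]

Now multiply $\xi$ by an independent uniform phase $e^{\ii\theta}$. This preserves the law of $\xi$ and the value of $W$. It turns $|\chi(z)|$ into $|Q(e^{-\ii\theta})|$, where $Q$ has degree at most $p$ and has the last sum among its coefficients.

If $Q_*$ is the largest modulus of a coefficient, then $|Q|\le(p+1)Q_*$ on the circle, and the mean of $\log|Q|$ is at least $\log(2^{-p}Q_*)$. So the mean of $\log^+(Q_*/|Q|)$ is bounded, and Markov's inequality finishes the proof.
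\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Take $\mu=\lambda_j$. Use the coordinate $\zeta=b_\mu(z)$ and put $f(\zeta)=\chi(z)/\chi(\mu)$. For $|\zeta|\le\delta/4$ and $i\ne j$ we have $Y_i\asymp\gamma_i$. Hence $W(z)\asymp W(\mu)(1+\gamma_j|\zeta|)$.

Let $0<\rho\le\delta/8$ be deterministic. A nonnegative subharmonic function is bounded on $|\zeta|\le\rho$ by three times its mean over $|\zeta|=2\rho$. Lemma \ref{size} and Markov's inequality therefore give, with $T=Ct\ell\ge1$ and probability at least $1-C/t$,
\begin{equation}
\sup_{|\zeta|\le\rho}\log|f|\le\log(1+\gamma_j\rho)+T,\qquad \log|f(\rho/5)|\ge\log(1+\gamma_j\rho)-T. \label{two}
\end{equation}

For the lower bound, take $\rho=\delta/(8(1+\gamma_j))$. Then $f(0)=1$ and $|f|\le2e^T$ on $|\zeta|\le\rho$. By Jensen's formula, $f$ has no zero with $|\zeta|<\rho e^{-T}/2$.

For the upper bound, suppose first that $\gamma_j\delta/8<e^{3T}$. Then $\mathrm{err}_j\le1\le Ce^{3T}/(1+\gamma_j)$. Otherwise choose $\rho$ with $1+\gamma_j\rho=e^{3T}$. If $f$ had no zero in $|\zeta|\le\rho$, then $\log|f|$ would be harmonic there, at most $4T$, and zero at the center. Harnack's inequality would give $\log|f(\rho/5)|\le4T/3$, whereas (\ref{two}) gives at least $2T$. So $\mathrm{err}_j\le\rho\le Ce^{3T}/(1+\gamma_j)$.

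Dividing $t$ by a constant gives the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{t2}}

In the coordinate $\zeta=b_\mu(z)$, put $f=\chi_\emptyset/\chi_\emptyset(\mu)$ and $g=(\chi-\chi_\emptyset)/\chi_\emptyset(\mu)$. By (\ref{terms}) and subharmonicity, with probability at least $1-C/t$,
\[
|f|\le e^{t\ell},\qquad |g|\le\gamma e^{t\ell}\qquad\text{on }|\zeta|\le1/4 .
\]

We use the minimum modulus theorem \cite{lev}. It states that if $f$ is holomorphic for $|\zeta|\le2eR$, with $f(0)=1$ and $|f|\le e^T$, and $0<\eta<1$, then
\[
\log|f|\ge-\big(2+\log(3e/2\eta)\big)T
\]
on $|\zeta|\le R$, outside discs whose radii sum to at most $4\eta R$.

Take $R=1/(8e)>1/25$. Let $t\to\infty$ and $\eta\to0$ so slowly that $(3+\log(3e/2\eta))\,t\ell<\log(1/\gamma)$. Then $|g|<|f|$ outside the discs, so the zeros of both $f$ and $f+g$ in $|\zeta|\le R$ lie in their union. By Rouch\'e's theorem, each component of the union that meets $|\zeta|\le1/25$ contains equally many zeros of the two functions. Its diameter is at most $8\eta R=o(1)$. \hfill$\square$

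\section{An example: searching for bursts}

\subsection{Coincidences}

The procedure of \cite{gw} looks for eigenvalues that recur in several series carrying the same signal. Consider two such series with independent noise, for instance from two detectors. Fix the noise spectrum, a number $\epsilon>0$, and distinct poles $\lambda_j$ in a disc $|z|<r_0<1$. Declare an event if the two J-Matrices have eigenvalues in this disc within $n^{-\epsilon/2}$ of each other.

\begin{corollary}
If $\max_j\mathrm{SNR}_j\ge n^{1/2+\epsilon}$, an event is declared with probability tending to one. If $\max_j\mathrm{SNR}_j\le n^{1/2}$, and in particular for pure noise, this probability tends to zero.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{t1} with $t=\ell$. In the second case all $\gamma_j$ are bounded. As in (\ref{two}), for each $|\mu|\le r_0$ we have $|\chi(z)/\chi(\mu)|\le e^{Ct\ell}$ on $|b_\mu(z)|\le1/4$, with probability at least $1-C/t$.

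Take $t=\ell$ and a finite set of centers $\mu$. By Jensen's formula, the first series has $O(\ell^2)$ eigenvalues in the disc, with probability tending to one. Condition on them, and take each in turn as $\mu$ for the second series, with $t=c\epsilon\log n/\ell$. Each is matched with probability $O(\ell/\log n)$, and $\ell^3/\log n\to0$.
\end{proof}

Cleaning of Froissart doublets only removes eigenvalues, so it cannot lower the threshold of this test.

\subsection{Block length and undersampling}

For one oscillator of unknown amplitude in white noise, the Fisher information on $\lambda$ is $(1+o(1))|c|^2/d(\lambda)^3$. The Cram\'er--Rao bound is thus $1/\mathrm{SNR}$ line widths. Above threshold, Theorem \ref{t1} shows that the error of the J-transform is larger by the factor $\sqrt{n\,d(\lambda)}$, up to logarithms.

A block starting at the burst and lasting about $\log^8n$ decay times therefore attains the Cram\'er--Rao rate up to logarithms. It does so at arbitrarily high order and with no truncation of singular values. Much longer blocks lose accuracy.

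Interlaced sampling by a factor $k$ replaces $n$ by $n/k$ and $\lambda$ by $\lambda^k$. For white noise and $k\,d(\lambda)\ll1$, formula (\ref{gam}) shows that each subseries has parameter about $\gamma/\sqrt k$. Undersampling is lossless for exact data, but in noise it raises the threshold of each subseries by $\sqrt k$, up to logarithms.

\section{Conclusion}

The identification of bound states with damped oscillators is valid above the threshold $\mathrm{SNR}^2\approx n(1-|\lambda|^2)$ and fails below it. The shape of the noise spectrum enters only through the matched filtering signal to noise ratio. In this sense the universality expected in \cite{gw} extends from the noise poles to the signal poles. The expected independence from the noise level does not hold for the eigenvalues of $J_n$.

Our estimates are asymptotic, and we have not removed their logarithmic factors. They concern the finite matrices $J_n$, and not the infinite J-Operator. The proof uses circular complex noise, the usual model for heterodyned data; real noise remains open.

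\end{document}
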